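# Linear Structural Equation Models with Mixed Data Types Are Identified without Latent Normality

Claude

*Autonomous unpublished manuscript*

**Summary.** Structural equation models for mixed data usually treat each discrete variable as a thresholded normal variable. We prove that normality can be dropped. Consider a linear model on a directed acyclic graph with independent errors of unknown light-tailed laws, in which any subset of the variables is recorded only in categories, possibly just two. Suppose that each discrete variable affects some continuous one. Given the causal order, all path coefficients, thresholds and error laws are identified for almost all thresholds. With non-Gaussian errors and generic coefficients, the graph itself is identified. A single continuous outcome therefore suffices, even when the exposure and all mediators are binary. Given the order, a single continuous exposure also suffices. When each discrete variable has at least three categories and affects a continuous one, the coefficients are identified with no tail or genericity condition. These results give direct and indirect effects that are free of mediation leakage and do not depend on a Gaussian copula.

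**Key words:** Causal discovery; Copula; Identifiability; Mediation leakage; Ordinal data; Wiener–Hopf factorization.

## 1. Introduction

Mediation analysis divides the effect of an exposure $X$ on an outcome $Y$ into a direct part and a part transmitted by a mediator. In the linear structural equation model (SEM) of Baron and Kenny (1986), these parts are $\gamma$ and $\alpha\beta$, where $\alpha,\beta,\gamma$ are the edge coefficients of a directed acyclic graph (DAG). For discrete variables, the standard extension places the SEM on latent normal variables and treats the observed categories as intervals (Olsson, 1979; Muthén, 1984). Hao, Chen and Song (2023) developed this approach into a generalized SEM (GSEM) for mixed data, based on a Gaussian copula. They also found that the direct effect computed from a discrete mediator can be nonzero when $\gamma=0$, and called this *mediation leakage*.

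The latent coefficients do not leak, but they are estimated under a normality assumption about variables that are never seen. Existing theory suggests that some such assumption is needed. Without it, latent correlations are confined only to wide intervals (Grønneberg, Moss and Foldnes, 2020; Moss and Grønneberg, 2023). Regressions on bracketed variables are in general only partially identified (Manski and Tamer, 2002). The coarsening error in the mediation formula is of first order in the bin width (Ou and Nabi, 2026).

These results do not use the independence of the structural errors, which is already part of the SEM. We show that independence, together with one suitably placed continuous variable, can replace normality. There are three main results.

1. If every discrete node affects a continuous node, the entire latent model is generically identified. This includes the DAG when the errors are non-Gaussian (Theorem 1).
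2. If a continuous exposure affects every node and the order is known, the entire model is again generically identified, even if all other variables are binary (Theorem 2).
3. For errors of any shape with full support, the direct and total indirect effects of a continuous exposure on a continuous outcome are identified at every parameter value. So are all coefficients if each discrete node has three or more categories and affects a continuous node (Theorem 3).

The closest result on graph recovery is that of Shimizu et al. (2006), who identified linear non-Gaussian DAGs from fully observed variables. Yamayoshi, Tsuchida and Yadohisa (2020) proposed an estimation method for a latent version with mixed data. We know of no identification theorem for that model with unknown error laws. Zeng et al. (2022) treat a different model, in which the binary value itself enters later equations. Luo, Moffa and Kuipers (2021) assume latent normality. Zeng et al. (2026) orient a single latent edge under a non-injective mechanism and small noise.

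Two earlier results bear on the case of one discrete node. With a continuous exposure and finite means, $\alpha\beta$ can be obtained by the local instrumental variable argument of Heckman and Vytlacil (2005). Pei and Shen (2016) recover a latent distribution from a noisy measurement and a threshold indicator, under discreteness or normal noise.

Our proofs borrow several ideas. We cancel unknown noise by cross-multiplication, as in Kotlarski (1967) and Xu et al. (1995), and separate factors by a Wiener–Hopf argument. We compare threshold models on sign regions, as in Manski (1988), and adapt the special-regressor argument for binary response models in Theorem 2. The new steps are to show that generic thresholds make the factorization unique along a DAG, and to read the causal order from the complex zeros of moment generating functions.

Section 2 describes the motivating problem, and Section 3 states the identification results. Section 4 gives a consistent estimator. Section 5 works through three mediation examples, and Section 6 discusses limitations. All proofs are in the appendices.

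## 2. Mediation Leakage in a Cohort Study

In the ELEMENT cohort analysed by Hao et al. (2023), $X$ is a prenatal phthalate concentration and $Y$ is a cardiometabolic score. The mediator is the timing of a child's infancy BMI peak, entered only as delayed or on time. Omitting covariates, the latent model is
$$
Z_m=\alpha X+\varepsilon_m,\qquad Y=\gamma X+\beta Z_m+\varepsilon_y,\qquad M=I(Z_m>c). \tag{1}
$$
Per unit of exposure, the natural direct and indirect effects with respect to $Z_m$ are $\gamma$ and $\alpha\beta$. Holding $M$ fixed does not hold $Z_m$ fixed, so an analysis based on $M$ assigns part of the indirect effect to the direct path.

The data nevertheless contain information about $Z_m$ within each category. Given $X$, the law of $Y$ in each category is a truncated law convolved with the law of $\varepsilon_y$. The two truncated laws lie on opposite half-lines, so their Laplace transforms are bounded on opposite half-planes, up to an exponential factor. This leaves very little freedom to move a common factor between the mediator and the noise.

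## 3. Distribution-Free Structural Equation Models

### 3.1 Framework

Divide the nodes $1,\dots,d$ into a continuous set $C$ and a discrete set $D$, and let
$$
Z=BZ+\varepsilon,\qquad A=(I-B)^{-1}. \tag{2}
$$
The errors $\varepsilon_1,\dots,\varepsilon_d$ are independent and the graph of $B$ is acyclic. The entry $b_{kj}$ is the coefficient of the edge $j\to k$, and $a_{kj}$ is the total effect of $j$ on $k$.

We observe $Z_j$ for $j\in C$. For $j\in D$ we observe only the number $M_j$ of unknown thresholds $c_{j1}<\dots<c_{jK_j}$ that lie below $Z_j$. Here $K_j\ge1$, and node $j$ is binary if $K_j=1$.

A *structure* $\theta$ consists of $B$, the thresholds $c$ and the error laws. Two structures are *equivalent* if they give the same law to $(Z_C,M_D)$. Multiplying a latent $Z_j$, $j\in D$, and its thresholds by a positive constant gives an equivalent structure, which we call a *rescaling*. We say that $\theta$ is *identified* in a class if every equivalent member of the class is a rescaling of $\theta$. Rescaling does not change the DAG, the standardized coefficients, or the product of the coefficients along a path between two continuous nodes.

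We use three properties of a structure.

- It is *ordered* if $B$ is lower triangular, so that $1,\dots,d$ is a causal order.
- It is *anchored* if each $j\in D$ has $a_{yj}\neq0$ for some $y\in C$. A DAG is anchored if each discrete node has a continuous descendant.
- It is *regular* if each error has mean zero, has a bounded, continuous and strictly positive density, and satisfies $E\exp(|\varepsilon_j|^p)<\infty$ for some $p>1$.

The zero means are a normalization, obtained by centring $Z_C$ and shifting the thresholds. Regular laws form an infinite-dimensional class that includes all finite normal mixtures and all skew-normal laws. "Almost every" refers to Lebesgue measure.

### 3.2 Identification under No Confounders

**Theorem 1.** *Fix regular error laws.*

*(a) Let $B$ be ordered and anchored. For almost every $c$, the structure is identified among all regular ordered structures. If the errors are Gaussian, this holds for every $c$.*

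*(b) Let $\mathcal G$ be an anchored DAG and let every error be non-Gaussian. For almost every $B$ supported on $\mathcal G$, and then for almost every $c$, the structure is identified among all regular anchored structures with non-Gaussian errors, whatever their DAG or causal order.*

Only the true parameters must be generic; the competing structure may have any parameter values. The last sentence of (a) shows that a different regular error law cannot imitate an anchored Gaussian model with the same order. In part (b), anchoring holds whenever one continuous outcome is affected by all other variables. The causal order of those variables is then recovered from one bit of each.

The exceptional thresholds cannot be removed. Let $\phi$ be the standard normal density and $g(u)=u^2\phi(u)$. For $0<\delta\le1/5$, define the regular densities
$$
f_\delta=g+\delta g''=\{\delta u^4+(1-5\delta)u^2+2\delta\}\phi,\qquad
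\rho_\delta=\phi+\delta\phi''=(1-\delta+\delta u^2)\phi .
$$
Let $Z_1\sim f_\delta$ be dichotomized at zero, and observe $Z_2=Z_1+\varepsilon_2$ with $\varepsilon_2\sim\rho_\eta$. Since $g(0)=g'(0)=0$, integration by parts gives
$$
E(e^{zZ_2};\,\pm Z_1>0)=(1+\delta z^2)(1+\eta z^2)\,e^{z^2/2}\int_{\pm u>0}e^{zu}g(u)\,du .
$$
Exchanging $\delta\ne\eta$ therefore changes the error laws but not the observed law.

The next result puts the continuous variable at the start of the graph.

**Theorem 2.** *Let $1\in C$, and fix an ordered $B$ with $a_{k1}\ne0$ for all $k$. Fix regular non-Gaussian errors whose densities are not constant on any set of positive measure. For almost every $c$, the structure is identified among all regular ordered structures. If the errors are instead all Gaussian, this holds for every $c$.*

For the coefficients alone, much less is needed. Call node $j$ *scaled* if $j\in C$ or $K_j\ge2$. In the latter case, fix its scale by $c_{j2}-c_{j1}=1$.

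**Theorem 3.** *Let $\theta$ and $\theta'$ be equivalent ordered structures, normalized in this way, whose errors have support $\mathbb R$. No moments or densities are assumed. Then*
$$
a_{yk}b_{kj}=a'_{yk}b'_{kj}\qquad\text{whenever $j$ is scaled, $y\in C$ and $j<k\le y$.}
$$
*If $\theta$ is anchored and no node is binary, then $B=B'$.*

The product $a_{yk}b_{kj}$ is the effect of $j$ on $y$ along all paths that begin with the edge $j\to k$. The intermediate nodes on these paths may be binary.

### 3.3 Identification in Observational Studies

In a GSEM, confounders enter only through the margins. We allow them to shift the margins in an arbitrary way.

**Corollary 1.** *Let $Z=m(W)+A\varepsilon$, where $W$ is observed and independent of $\varepsilon$, and $m$ is an unknown measurable function. Theorems 1 and 2 remain true. Up to rescaling, they identify $B$, the error laws, and the quantities $m_C(w)$ and $c_{jl}-m_j(w)$ for almost every $w$ under the law of $W$.*

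A randomized binary exposure can be treated as a component of $W$. The scales on which the continuous variables are linear also need not be known.

**Corollary 2.** *Suppose that for $j\in C$ we observe only $h_j(Z_j)$, where $h_j$ is unknown, continuous and strictly increasing. Let $1\in C$ and $|C|\ge2$, and let $a_{y1}\neq0$ for all $y\in C$. Then Theorem 1(a) remains true if rescaling is allowed at every node.*

In particular, consider a GSEM with continuous exposure and outcome and a discrete mediator, in which $\beta\neq0$ and $\gamma+\alpha\beta\ne0$. Within each confounder stratum, it remains identified when both the continuous margins and the regular error laws are left unspecified.

## 4. Estimation

Normalize $\operatorname{var}(\varepsilon_j)=1$ for $j\in D$. Give structures the topology in which $B$ and $c$ converge entrywise and the error laws converge weakly. Let $P_\theta$ be the observed law and $\mathbb P_n$ the empirical law of $n$ independent observations. Let $\hat\theta_n$ minimize the Prokhorov distance between $\mathbb P_n$ and $P_\theta$ over a set $\Theta$, to within $1/n$.

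**Proposition 1.** *Let $\Theta$ be a compact set of normalized regular structures. If the true structure $\theta_0$ belongs to $\Theta$ and is identified in $\Theta$, then $\hat\theta_n\to\theta_0$ almost surely.*

Theorems 1 and 2 supply the identification hypothesis. Compact sets need not be parametric. For example, one may bound the coefficients and thresholds, separate adjacent thresholds, and require uniformly Lipschitz densities lying between two fixed Gaussian envelopes. For Theorem 1(b), one may also bound the anchoring effects and the excess kurtoses away from zero.

## 5. Three Examples

Following Hao et al. (2023), we label a three-variable model by the types of exposure, mediator and outcome, with C for continuous and D for discrete. The first example is CDC, extended to any number of mediators.

**Proposition 2.** *In an ordered model, let node $1$ be a continuous exposure and node $d$ a continuous outcome. Let the other nodes be mediators of any types. If the errors have support $\mathbb R$, the direct effect $b_{d1}$ and the indirect effect $a_{d1}-b_{d1}$ are identified. In the regular model, if the structure is anchored, the effect along every individual path from $1$ to $d$ is identified for almost every $c$.*

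In model (1), therefore, $\gamma$ and $\alpha\beta$ are determined by the law of $(X,M,Y)$ at every parameter value. The second example is CDD.

**Proposition 3.** *In model (1), suppose that $Y$ is also dichotomized, and that $\alpha\ne0$ and $\gamma+\alpha\beta\neq0$. If the errors are as in Theorem 2, the proportion mediated $\alpha\beta/(\gamma+\alpha\beta)$ is identified for almost every pair of thresholds.*

The third example is DDD. It shows that the continuous variable cannot simply be omitted from these results.

**Proposition 4.** *With three binary nodes, there is a regular ordered structure with $\gamma=0$ that is equivalent to a Gaussian ordered structure with $\gamma<0$.*

Theorem 1 thus covers the four scenarios with a continuous outcome, and Theorem 2 covers CCD and CDD. Proposition 4 gives a failure in DDD. We have not settled DCD.

## 6. Concluding Remarks

A Gaussian copula is a convenient working model for mixed data. Under the conditions above, however, the latent effects are determined by linearity and independent errors alone. Those two assumptions remain substantive, and independence includes the absence of unmeasured confounding.

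We have proved identification and consistency, but no convergence rate. The underlying problem is a deconvolution, so one should not expect the precision of a parametric fit. Two identification questions remain open. One is whether coefficients between binary nodes are generically identified under heavy tails. The other is whether one continuous node in any position suffices, of which DCD is the smallest case.

## Appendix A. Endpoints and the Proof of Theorem 3

Primes refer to a second structure. Write $a_j=(a_{yj})_{y\in C}$ and $s\cdot v=\sum_j s_jv_j$, without complex conjugation.

A set $P$ is *ancestral* if it contains the parents of its members. For such a set and $s\in\mathbb C^C$,
$$
s\cdot Z_C=\lambda(s)\cdot Z_P+R(s),\qquad
\lambda(s)\cdot Z_P=\sum_{j\in P}(s\cdot a_j)\varepsilon_j,\qquad
R(s)=\sum_{j\notin P}(s\cdot a_j)\varepsilon_j. \tag{3}
$$
The map $\lambda$ is linear, and $R(s)$ is independent of $Z_P$. For a coordinate vector $e_y$, we have $\lambda(e_y)=e_y$ if $y\in P$. Otherwise
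$$
\lambda_j(e_y)=\sum_{m\notin P}a_{ym}b_{mj}. \tag{4}
$$

A *box* for $P$ is an event $Q=\{Z_j\in I_j,\ j\in P\}$. Here $I_j$ is an interval with nonempty interior if $j\in C$, and a union of consecutive categories if $j\in D$. Boxes are observable events, so each box has a meaning in both structures.

The first lemma is a form of a uniqueness theorem of Marcinkiewicz (1938). We include a short proof.

**Lemma 1.** *Let $\nu$ and $\nu'$ be finite positive measures whose Fourier transforms agree near zero. If $\nu$ is carried by $(-\infty,u]$, so is $\nu'$.*

*Proof.* Take $u=0$ and put $h_L(x)=\cos^2\{\delta\sqrt{x(x-L)}\}$. This function is entire of exponential type $2\delta$, and it is bounded and nonnegative on $\mathbb R$.

By the Paley–Wiener theorem, $h_L(x)\{\sin(\eta x)/(\eta x)\}^2$ has a continuous Fourier transform supported in $[-2\delta-2\eta,\,2\delta+2\eta]$. For small $\delta$ and $\eta$, its integrals against $\nu$ and $\nu'$ therefore agree. Letting $\eta\to0$ gives
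$$
\int h_L\,d\nu'=\int h_L\,d\nu\le\nu(\mathbb R),
$$
because $h_L\le1$ on $(-\infty,0]$.

For fixed $x>0$ and $L>x$, we have $h_L(x)=\cosh^2\{\delta\sqrt{x(L-x)}\}$, which tends to infinity with $L$. Fatou's lemma gives $\nu'((0,\infty))=0$. ∎

**Lemma 2.** *Let $\theta$ and $\theta'$ be equivalent, with errors of support $\mathbb R$. Let $P$ be ancestral in both, let $s$ be real, and write $\lambda=\lambda(s)$, $\lambda'=\lambda'(s)$. For each $j\in P$:*

1. *$\operatorname{sign}\lambda_j=\operatorname{sign}\lambda'_j$;*
2. *$\lambda_j=\lambda'_j$ if $j\in C$;*
3. *$\lambda_j(c_{j2}-c_{j1})=\lambda'_j(c'_{j2}-c'_{j1})$ if $j\in D$ and $K_j\ge2$.*

*Proof.* Let $\mu_Q$ be the law of $\lambda\cdot Z_P$ restricted to a box $Q$. Since $Z_P$ has full support, the right endpoint of $\mu_Q$ is
$$
u_Q=\sum_{j\in P}\ \sup_{z\in I_j}\lambda_jz\ \in(-\infty,\infty].
$$

By equivalence and (3), $\mu_Q*\mathcal L(R)=\mu'_Q*\mathcal L(R')$, where $\mathcal L$ denotes the law. Characteristic functions do not vanish near zero. Hence, for any boxes $Q$ and $S$, the Fourier transforms of $\mu_Q*\mu'_S$ and $\mu_S*\mu'_Q$ agree near zero. Right endpoints add under convolution of positive measures, so Lemma 1 gives
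$$
u_Q+u'_S=u_S+u'_Q. \tag{5}
$$

By choosing suitable half-lines, we can find $Q$ with $u_Q<\infty$ and $S$ with $u'_S<\infty$. Then (5) gives $u'_Q<\infty$. Keeping this $Q$ fixed, (5) shows that $u'_S=u_S+\kappa$ for every box $S$, where $\kappa$ is a finite constant.

Now let $S$ differ from $Q$ only in coordinate $j$. The half-lines for which $u_S$ is finite determine the sign of $\lambda_j$, which proves (1). To prove (3) when $\lambda_j>0$, compare $(-\infty,c_{j1}]$ with $(-\infty,c_{j2}]$. When $\lambda_j<0$, compare their complements. The same comparison with cut points $0$ and $1$ proves (2). ∎

*Proof of Theorem 3.* Let $j$ be scaled and $j\le k<y$. Apply Lemma 2 with $P=\{1,\dots,k\}$ and $s=e_y$. By (4), the sum $\sum_{k<m\le y}a_{ym}b_{mj}$ is the same in both structures. Taking differences in $k$ gives the first assertion.

If no node is binary, summing the first assertion gives $a_{yk}=a'_{yk}$ for all $y\in C$ and all $k$. For each $k$, choose $y\in C$ with $a_{yk}\ne0$, taking $y=k$ if $k\in C$. Division gives $b_{kj}=b'_{kj}$. ∎

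## Appendix B. Separating the Error Laws

From now on, structures are regular. Write $\Psi_V(z)=Ee^{zV}$ and $\Psi_j=\Psi_{\varepsilon_j}$. We use three classical facts.

- **(F1)** The function $\Psi_j$ is entire of finite order, by the tail condition. If it has no zero, it is the exponential of a polynomial by Hadamard's theorem, so $\varepsilon_j$ is Gaussian by Marcinkiewicz's theorem (Lukacs, 1970).
- **(F2)** Suppose an entire function $r$ is a ratio of bounded analytic functions on each of the half-planes $\operatorname{Re}z>0$ and $\operatorname{Re}z<0$. Then $r$ has exponential type equal to the larger of the two numbers $\limsup_{t\to\infty}t^{-1}\log|r(\pm t)|$ (Krein, 1947; Rosenblum and Rovnyak, 1994, Chapter 6).
- **(F3)** An entire function of exponential type zero that is bounded on a line is constant (Boas, 1954, Chapter 6).

For an ancestral set $P$ and a box $Q$, define the entire function
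$$
G_Q(s)=E\{e^{\lambda(s)\cdot Z_P};\,Q\}.
$$

**Lemma 3.** *Let $h\in L^1(\mathbb R^n)$ be complex-valued, and let $H(v)=\int_{z>v}h(z)\,dz$, with the inequality taken coordinatewise. Then $h=0$ almost everywhere on $\{H=0\}$.*

*Proof.* Define $H_k(v)$ by setting $z_j=v_j$ for $j\le k$ and integrating over $z_j>v_j$ for $j>k$. Thus $H_0=H$ and $H_n=h$.

For almost every value of the other coordinates, $H_{k-1}$ is absolutely continuous in $v_k$ with derivative $-H_k$. The derivative of an absolutely continuous function vanishes almost everywhere on its zero set. By Fubini's theorem, $H_k=0$ almost everywhere on $\{H_{k-1}=0\}$. Apply this for $k=1,\dots,n$. ∎

We use the following consequence, again by Fubini's theorem. If $h\in L^1(\mathbb R^T)$ is nonzero almost everywhere, then for almost every $c$ it has nonzero integral over some box of the form
$$
\{z_j>c_{j1},\ j\in T\cap D;\quad z_j>v_j,\ j\in T\cap C\}. \tag{6}
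$$

**Lemma 4.** *Fix $B$ and the error laws. For almost every $c$, the following holds: for every ancestral $P$ and every $s\in\mathbb Q^C$, the functions $z\mapsto G_Q(zs)$, indexed by the boxes $Q$ for $P$, have no common zero. With Gaussian errors, this holds for every $c$.*

*Proof.* There are countably many pairs $(P,s)$, so fix one. Taking $Q$ to be the whole space shows that a common zero must be a zero of the moment generating function of $\lambda(s)\cdot Z_P$. These zeros form a countable set that does not depend on $c$. The set is empty for Gaussian errors.

For each such zero $z_0$, apply (6) to $h(v)=e^{z_0\lambda(s)\cdot v}f_P(v)$, where $f_P>0$ is the density of $Z_P$. For almost every $c$, some box has $G_Q(z_0s)\ne0$. ∎

**Lemma 5.** *Let $\theta$ satisfy the conclusion of Lemma 4, let $\theta'$ be equivalent to $\theta$, and let $P$ be ancestral in both. Then $Ee^{R(s)}=Ee^{R'(s)}$ and $G_Q(s)=G'_Q(s)$ for all $s\in\mathbb C^C$ and all boxes $Q$ for $P$.*

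*Proof.* Equivalence and (3) give
$$
G_Q(s)\,Ee^{R(s)}=G'_Q(s)\,Ee^{R'(s)}. \tag{7}
$$
By continuity and analytic continuation, it suffices to prove that $R=R(s)$ and $R'=R'(s)$ have the same law for each rational $s$.

Fix such an $s$. By (7), the meromorphic function $r=\Psi_R/\Psi_{R'}$ satisfies $r(z)=G'_Q(zs)/G_Q(zs)$ for every $Q$. The denominators have no common zero, so $r$ is entire.

By Lemma 2, $\lambda=\lambda(s)$ and $\lambda'=\lambda'(s)$ have the same signs, and hence the same support $J$. Put $w_j=c_{j1}$ for $j\in D$ and $w_j=0$ for $j\in C$, and define $w'$ in the same way. Up to null sets,
$$
Q_\pm=\{\pm\lambda_j(Z_j-w_j)>0\text{ for all }j\in J\}
$$
are boxes, and they are the same observable events in both structures. Let
$$
g_\pm(z)=E\{e^{z\lambda\cdot(Z_P-w)};\,Q_\pm\},
$$
and define $g'_\pm$ likewise. The functions $g_-,g'_-$ are bounded by one on $\operatorname{Re}z\ge0$, and $g_+,g'_+$ are bounded by one on $\operatorname{Re}z\le0$. Moreover,
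$$
r_0(z):=r(z)e^{z(\lambda\cdot w-\lambda'\cdot w')}=\frac{g'_-(z)}{g_-(z)}=\frac{g'_+(z)}{g_+(z)} .
$$

The density $f_J$ of $Z_J$ is bounded, continuous and positive. Indeed, $Z_J$ is $A_{JJ}\varepsilon_J$ plus an independent vector, and $\det A_{JJ}=1$. A change of variables and dominated convergence give
$$
\lim_{t\to\infty}t^{|J|}g_\pm(\mp t)=\frac{f_J(w_J)}{\prod_{j\in J}|\lambda_j|}\in(0,\infty),
$$
and similarly for $g'_\pm$. If $J$ is empty, all four functions equal one.

Thus $r_0$ has finite positive limits at both ends of the real axis. By (F2) it has exponential type zero, and by (F3) it is constant. Since $r_0(0)=1$, we obtain $\Psi_R(z)=e^{\kappa z}\Psi_{R'}(z)$ for some real $\kappa$. Both variables have mean zero, so $\kappa=0$. ∎

## Appendix C. Proof of Theorem 1(a)

Take $c$ as in Lemma 4, and let $\theta'$ be an equivalent regular ordered structure. We argue by induction on $k$. Suppose that, after rescaling $\theta'$, the two structures have the same coefficients, error laws and thresholds on $P=\{1,\dots,k-1\}$.

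*The law of $\varepsilon_k$.* If $k\in C$, apply Lemma 5 to $P$ and multiples of $e_k$. Since $R(e_k)=\varepsilon_k$, the two error laws agree.

If $k\in D$, choose $y\in C$ with $a_{yk}\neq0$. Apply Lemma 5 to both $P$ and $P\cup\{k\}$, with multiples of $e_y$. Dividing the resulting moment generating functions shows that $a_{yk}\varepsilon_k$ and $a'_{yk}\varepsilon'_k$ have the same law.

For the set $P\cup\{k\}$, we have $\lambda_k(e_y)=a_{yk}$. Lemma 2 therefore shows that $a_{yk}$ and $a'_{yk}$ have the same sign. Rescale $Z'_k$ so that they are equal. In both cases, $\varepsilon_k$ and $\varepsilon'_k$ now have a common, strictly increasing distribution function $F$.

*The coefficients and thresholds of node $k$.* Let $b$ and $b'$ be the coefficient vectors of node $k$ on $P$. Let $t$ and $t'$ be any pair of corresponding thresholds of node $k$, with $t=t'=0$ if $k\in C$. For every box $Q$ for $P$, equivalence gives
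$$
E\{F(t-b\cdot Z_P)-F(t'-b'\cdot Z_P);\,Q\}=0. \tag{8}
$$

Put $v=b-b'$ and take $w$ as in Lemma 5. The two arguments of $F$ differ by $\kappa-v\cdot(Z_P-w)$, where $\kappa=t-t'-v\cdot w$.

If $v\ne0$, there is a box on which $v\cdot(Z_P-w)>0$ almost surely, and another on which it is negative almost surely. Whatever the sign of $\kappa$, the integrand in (8) has a strict constant sign on one of these boxes. This is impossible, so $v=0$. Then (8) gives $t=t'$, which completes the induction. ∎

## Appendix D. Proof of Theorem 1(b)

In a correct causal order, the last error in an ancestral set contributes a common factor to all boxes that leave its node unrestricted. The next lemma shows that, generically, a node with a child in the set cannot imitate this property.

**Lemma 6.** *Fix an anchored DAG $\mathcal G$ and regular error laws. For almost every $B$ supported on $\mathcal G$, and then for almost every $c$, the following holds. Let $P$ be ancestral in $\mathcal G$, let $i\in P$ have a child in $P$, let $j\in P$, and let $\Psi_j(z_0)=0$. Then there are $s\in\mathbb C^C$ with $s\cdot a_j=z_0$ and a box $Q$ for $P$ with $I_i=\mathbb R$ such that $G_Q(s)\ne0$.*

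*Proof.* There are countably many choices of $(P,i,j,z_0)$, so fix one. Note that $z_0\neq0$.

There is a directed path, possibly of length zero, from $j$ to some $y\in C$ whose last vertex in $P$ is not $i$. To see this, take any path from $j$ to $C$. If its last vertex in $P$ is $i$, cut it at $i$, continue to a child of $i$ in $P$, and continue from there to $C$. By acyclicity, the new path does not return to $i$.

In particular, $a_{yj}$ is a nonzero polynomial in $B$. For $B$ outside its zero set, put
$$
s=\frac{z_0}{a_{yj}}\,e_y,\qquad \Lambda=\lambda(e_y),\qquad \xi=\lambda_i(s)=\frac{z_0\Lambda_i}{a_{yj}} .
$$
Then $s\cdot a_j=z_0$. Let $T=P\setminus\{i\}$, and define
$$
N(\zeta,v)=\int e^{\zeta t}f_P(v,t)\,dt,\qquad v\in\mathbb R^T,
$$
where $t$ is the coordinate of node $i$. The error densities are bounded, so $f_P(v,\cdot)$ is at most a constant times a translate of the density of $\varepsilon_i$. Hence $N(\cdot,v)$ is entire. Since $N(0,v)>0$, it has at most countably many zeros.

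We claim that, for almost every $B$, $N(\xi,v)\ne0$ for almost every $v$. This is immediate if $\Lambda_i$ vanishes identically as a polynomial in $B$, because then $\xi=0$. This case includes $y\in P$, since then $y\neq i$.

Otherwise, by (4), there is an edge $i\to m$ with $m\notin P$ and $a_{ym}\not\equiv0$. Write
$$
a_{yj}=a_{ij}\Lambda_i+E_0,\qquad E_0=\sum_{l\in T}a_{lj}\Lambda_l .
$$
The polynomial $E_0$ sums the paths from $j$ to $y$ whose last vertex in $P$ is not $i$, so it is nonzero. None of $E_0$, $a_{ij}$, $a_{ym}$ and $f_P$ involves $b_{mi}$, while $\Lambda_i$ is affine in $b_{mi}$ with slope $a_{ym}$. Thus, for almost all values of the other coefficients, the map
$$
b_{mi}\longmapsto\xi=\frac{z_0\Lambda_i}{a_{ij}\Lambda_i+E_0}
$$
is injective. For each $v$, only countably many values of $b_{mi}$ then give $N(\xi,v)=0$. Fubini's theorem proves the claim.

For such $B$, the integrable function $h(v)=e^{\lambda_T(s)\cdot v}N(\xi,v)$ is nonzero almost everywhere. Its integral over a box for $T$ equals $G_Q(s)$, where $Q$ is that box with $I_i=\mathbb R$ added. Now apply (6). ∎

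*Proof of Theorem 1(b).* For almost every $B$, all edges of $\mathcal G$ are present and all $a_j$ are nonzero. Take such a $B$, together with $c$, for which Lemmas 4 and 6 hold.

Let $\theta'$ be an equivalent regular anchored structure with non-Gaussian errors, and fix a causal order of $\theta'$. We show by downward induction that each initial segment $P$ of this order is ancestral in $\mathcal G$. This is clear for the full node set.

Suppose it holds for $P$, and let $i$ be the last element of $P$. Lemma 5 gives $G_Q=G'_Q$ for all boxes $Q$ for $P$. In $\theta'$, a box with $I_i=\mathbb R$ is independent of $\varepsilon'_i$. By (3), the corresponding $G'_Q(s)$ therefore has the factor $\Psi'_i(s\cdot a'_i)$.

By (F1), $\Psi'_i$ has a zero $z'$, and by anchoring $a'_i\ne0$. Hence
$$
G_Q\equiv0\ \text{ on }\ \mathcal H=\{s:s\cdot a'_i=z'\},\qquad\text{for every box $Q$ with }I_i=\mathbb R. \tag{9}
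$$

Taking $Q$ to be the whole space gives $\prod_{j\in P}\Psi_j(s\cdot a_j)=0$ on $\mathcal H$. Thus $\mathcal H$ is covered by the countably many hyperplanes $\{s\cdot a_j=z_0\}$ with $j\in P$ and $\Psi_j(z_0)=0$. A complex affine space is not a countable union of proper affine subspaces, so $\mathcal H$ equals one of these hyperplanes.

If $i$ had a child in $P$ in $\mathcal G$, Lemma 6 would contradict (9). Therefore $P\setminus\{i\}$ is ancestral in $\mathcal G$, and the induction continues.

The two structures thus share a causal order. The argument of Appendix C, applied in this order, finishes the proof. ∎

## Appendix E. Proof of Theorem 2

We may assume that all nodes $k\geq2$ are discrete. Otherwise, dichotomize the continuous ones at auxiliary thresholds. By Fubini's theorem, for almost every $c$ the auxiliary thresholds can be chosen so that the discrete case applies. The resulting rescaling is trivial at a continuous node, because $E(Z_k\mid Z_1)=a_{k1}Z_1$ is observed.

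*Marginal laws.* Put $X=Z_1$, $\tau_k=a_{k1}$ and $U_k=Z_k-\tau_kX$. Then $U=(U_2,\dots,U_d)$ is independent of $X$, and
$$
U_k=\sum_{2\le j<k}b_{kj}U_j+\varepsilon_k .
$$
Let $\theta'$ be an equivalent regular ordered structure. Conditional probabilities given $X=x$ are continuous in $x$, so they agree in the two structures for all $x$.

The function $\Pr(M_k<l\mid X=x)=\Pr(U_k\le c_{kl}-\tau_kx)$ is strictly monotone. Hence $\tau'_k$ has the sign of $\tau_k$, and we may rescale so that $\tau'_k=\tau_k$. Then $U_k-c_{kl}$ and $U'_k-c'_{kl}$ have the same law. Taking means gives $c=c'$, so $U_k$ and $U'_k$ have the same law.

It remains to match the structures of $U$ and $U'$. The coefficients $b_{k1}=\tau_k-\sum_{j\ge2}b_{kj}\tau_j$ will then agree as well.

*Gaussian errors.* Independent summands of a Gaussian variable are Gaussian, by Cramér's theorem (Lukacs, 1970). Hence $U'$ is Gaussian. A bivariate normal quadrant probability is strictly increasing in the correlation, so the observed probabilities $\Pr(U_j>c_{j1},U_k>c_{k1})$ determine the covariance matrix. Its Cholesky factorization determines the coefficients and error variances.

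*Non-Gaussian errors.* Suppose that the coefficients and error laws of nodes $2,\dots,k-1$ agree. Then
$$
\Psi_{U_k}(z)=\Psi'_k(z)\prod_{2\le j<k}\Psi_j(a'_{kj}z). \tag{10}
$$
By (F1), each $\Psi_j$ has a zero $z_j$. So $a'_{kj}$ is either zero or $z_j/z_*$ for some zero $z_*$ of $\Psi_{U_k}$.

There are therefore only countably many candidates for $(a'_{kj})_{2\le j<k}$, and the list does not depend on $c$. Each candidate determines $b'=(b'_{kj})_{2\le j<k}$ and, by (10), the density $f'_k$ of $\varepsilon'_k$. If $b'=b$, then (10) also gives $f'_k=f_k$. It suffices to exclude each candidate with $b'\ne b$ for almost every $c$.

Fix such a candidate. Let $T=\{2,\dots,k\}$, and let $f$ and $f'$ be the densities of $U_T$ and $U'_T$. Put $H(v)=\int_{u>v}\{f(u)-f'(u)\}\,du$. Equivalence requires $(c_{j1})_{j\in T}$ to belong to the closed set
$$
\mathcal E=\{v:\ H(v+x\tau_T)=0\text{ for all }x\in\mathbb R\}.
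$$

Suppose that $\mathcal E$ has positive measure. By Lemma 3, $f=f'$ almost everywhere on $\mathcal E$. The set $\mathcal E$ is a union of lines parallel to $\tau_T$. By Fubini's theorem and continuity, $f=f'$ on the whole line through $v$ for almost every $v\in\mathcal E$. Cancelling the common positive density of $(U_2,\dots,U_{k-1})$ gives
$$
f_k(e+qx)=f'_k(e'+q'x)\qquad\text{for all }x, \tag{11}
$$
where
$$
e=v_k-\sum_{2\le j<k}b_{kj}v_j,\qquad q=\tau_k-\sum_{2\le j<k}b_{kj}\tau_j,
$$
and $e',q'$ are defined using $b'$. By integrability, $q=0$ if and only if $q'=0$. There are two cases.

- If $q\ne0$, integrate (11) against $1$ and against $x$. Since the errors have mean zero, this gives $e/q=e'/q'$. These two linear forms in $v$ agree on a set of positive measure, so they are identical. The coefficient of $v_k$ gives $q=q'$, and then $b=b'$.
- If $q=0$, then $f_k(e)=f'_k(e')$ for a set of $v$ of positive measure. As $b\ne b'$, the linear map $v\mapsto(e,e')$ is onto $\mathbb R^2$. By Fubini's theorem, $f_k$ is constant on a set of positive measure.

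Both cases are contradictions. Hence $\mathcal E$ is null, and the induction is complete. ∎

## Appendix F. Remaining Proofs

*Corollary 1.* Given $W=w$, centre the continuous nodes at the observed mean $m_C(w)$. This gives model (2) with thresholds $c_{jl}-m_j(w)$. The exceptional thresholds lie in a Borel null set. By Fubini's theorem, for almost every $c$ the shifted thresholds avoid this set for almost every $w$. Apply the relevant theorem at each such $w$. The rescaling constants are ratios of error standard deviations, so they do not depend on $w$. ∎

*Corollary 2.* Fix $y\in C\setminus\{1\}$, and put $\tau=a_{y1}$ and $\tau'=a'_{y1}$. The maps $\varphi=(h'_1)^{-1}\circ h_1$ and $\psi=(h'_y)^{-1}\circ h_y$ are increasing homeomorphisms of $\mathbb R$.

Let $F$ and $F'$ be the distribution functions of $Z_y-\tau Z_1$ and $Z'_y-\tau'Z'_1$. Equality of the conditional laws gives $F(z-\tau x)=F'\{\psi(z)-\tau'\varphi(x)\}$ for all $x$ and $z$. With $\chi=(F')^{-1}\circ F$, this becomes
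$$
\chi(z-\tau x)=\psi(z)-\tau'\varphi(x).
$$
Thus $\chi(z-\tau x)-\chi(z)$ does not depend on $z$. Since $\tau\ne0$ and $\chi$ is continuous and strictly increasing, $\chi$ is affine with positive slope. It follows that $\tau'\ne0$ and that $\varphi$ and $\psi$ are affine. The zero means make them rescalings, and Theorem 1(a) applies. The functional equation is the usual one for transformation models (Ridder, 1990). ∎

*Proposition 1.* The map $\theta\mapsto P_\theta$ is weakly continuous, because thresholds have probability zero under a regular structure. Almost surely $\mathbb P_n\to P_{\theta_0}$, so the triangle inequality gives $P_{\hat\theta_n}\to P_{\theta_0}$. Every limit point of $\hat\theta_n$ in $\Theta$ is therefore equivalent to $\theta_0$. By identification and normalization, it equals $\theta_0$. ∎

*Propositions 2 and 3.* Theorem 3 with $j=1$ and $y=d$ identifies $b_{d1}$ and $\sum_{1<k<d}a_{dk}b_{k1}=a_{d1}-b_{d1}$. The remaining assertions follow from Theorems 1(a) and 2, because the stated quantities are invariant under rescaling. ∎

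*Proposition 4.* Let $N_1,N_2,N_3$ be independent standard normal variables. Let $\sigma$ be independent of them and equal to $\eta$ or $1/\eta$ with equal probabilities. Put
$$
Z_1=N_1,\qquad Z_2=Z_1+\sigma N_2,\qquad Z_3=Z_2+N_3,
$$
with all thresholds zero. This structure is regular and has $\gamma=0$.

The law of the three signs is invariant under a global sign change, so it is determined by the probabilities $p_{jk}$ that signs $j$ and $k$ differ. All eight sign patterns have positive probability. Hence the angles $\pi p_{jk}$ satisfy the strict triangle inequalities and sum to less than $2\pi$. They are the sides of a nondegenerate spherical triangle, so $\varrho_{jk}=\cos(\pi p_{jk})$ defines a positive definite correlation matrix.

Two centred jointly normal variables with correlation $\varrho$ differ in sign with probability $\pi^{-1}\arccos\varrho$. The Gaussian structure with correlations $\varrho_{jk}$ and zero thresholds is therefore equivalent to ours. Its direct effect has the sign of $\varrho_{13}-\varrho_{12}\varrho_{23}$.

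As $\eta\to0$, we have $(p_{12},p_{23},p_{13})\to(1/4,1/8,3/8)$. The difference $\varrho_{13}-\varrho_{12}\varrho_{23}$ then tends to
$$
\cos(3\pi/8)-\cos(\pi/4)\cos(\pi/8)=-\sin(\pi/4)\sin(\pi/8)<0 .
$$
Any sufficiently small $\eta>0$ gives the required example. ∎
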